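\documentclass[aps,prd,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Massive scalar perturbations in Kerr black holes:\\
exceptional points in every range of spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exceptional points in the quasinormal spectrum of a massive scalar field on the Kerr
background have been found numerically, and only for $a/M>0.999$. We prove that they are
not a near extremal phenomenon. For every $\ell\ge m\ge1$, the spins at which some field
mass produces a double quasinormal frequency are dense in $0\le a/M\le1$. Each open interval
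of spins contains at least $cR^2$ exceptional points with $M\mu\le R$ when $R$ is large,
and it contains loops in parameter space that interchange two modes. The degeneracies
involve heavy fields and high overtones. We obtain them from an exact monodromy form of the
quantization condition, WKB estimates with controlled errors, and a winding number argument.
\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole relaxes through a discrete set of damped oscillations, its
quasinormal modes (QNMs)~\cite{BCS}. Since energy leaks through the horizon and to infinity,
the underlying eigenvalue problem is not Hermitian. Two frequencies can therefore merge
together with their wave functions. At such an exceptional point (EP) the Green function has
a double pole, and the two modes can be swapped by carrying the parameters around a closed
loop~\cite{Kato}.

Creating an EP generically takes two real parameters. For a massive scalar field around a
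Kerr black hole these are the spin $a/M$ and the mass $M\mu$. Cavalcante, Richartz and
Carneiro da Cunha located the first such point numerically, at $a/M\simeq0.9994660$ and
$M\mu\simeq0.3704981$ for $\ell=m=1$, and exhibited the associated
hysteresis~\cite{CRC,CRCletter}. They later gave numerical evidence for infinite cascades in
the sectors $\ell=m=1$ and $\ell=m=2$, which accumulate at $a/M=1$~\cite{CRCcascade}.
With electric charge, the $\ell=m=1$ points extend to lines that stay close to
extremality~\cite{CRlines}. EPs have also been computed for gravitoelectromagnetic
perturbations of Kerr--Newman black holes~\cite{KN1,KN2}, for Kerr--de Sitter black
holes~\cite{KdS}, and for deformed potentials and metrics~\cite{Pea,Subtracted}. The
gravitational Kerr spectrum, which has only one parameter, shows sharp avoided
crossings~\cite{Motohashi}. To our knowledge, every EP reported for a massive scalar field on
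Kerr has $a/M>0.999$, where it marks the exchange of a damped mode with a zero-damping mode.

The purpose of this work is to show that EPs occur throughout the Kerr family, including
around black holes that rotate arbitrarily slowly. We prove that their spins are dense in
every sector $\ell\ge m\ge1$, and we give a quadratic lower bound on their number. The
mechanism does not involve zero-damping modes. When the field mass and the damping rate are
both large, the analytically continued radial potential has a well at negative $r$. This well
supports a sequence of QNMs, and the sequence ends where a certain tunnelling exponent changes
sign. Three terms of the quantization condition compete there and produce double roots.

Several of our tools are borrowed. Monodromy matching for highly damped modes is due to Motl
and Neitzke~\cite{MN}, and Keshet and Hod applied it to massless fields on Kerr~\cite{KH}.
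Cross ratios of Wronskians of recessive solutions are used as in Refs.~\cite{Sibuya,GMN}.
Junctions of three eigenvalue sequences are familiar from non-selfadjoint semiclassical
problems~\cite{HS}, and massless modes confined behind the Cauchy horizon were studied in
Ref.~\cite{Dotti}. We do not use any numerical computation.

In Sec.~\ref{sec:perts} we formulate the QNM problem and state the theorem. In
Sec.~\ref{sec:mono} we derive the quantization condition and its asymptotic form.
Sec.~\ref{sec:tunnel} shows that the tunnelling exponent changes sign in every range of spin.
The EPs and their hysteresis loops are constructed in Sec.~\ref{sec:ep}, and
Sec.~\ref{sec:disc} discusses the scope of the result.

We set $G=c=\hbar=1$ and, except in the statement of the theorem, $M=1$.

\section{Scalar perturbations in Kerr black holes}
\label{sec:perts}

Let $0<a<1$, and write
\begin{equation}
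b=\sqrt{1-a^2},\qquad r_\pm=1\pm b,\qquad \Delta=(r-r_+)(r-r_-),\qquad
w=r^3+a^2r+2a^2 .
\end{equation}
For a field $\psi=R(r)Y(\theta)e^{im\phi-i\omega t}$ of mass $\mu$, the Klein--Gordon equation
separates~\cite{Brill} into
\begin{gather}
\Delta\,\partial_r(\Delta\,\partial_rR)=QR,\qquad
Q=-\omega^2rw+\mu^2r^2\Delta+4am\omega r-a^2m^2+\Lambda\Delta, \label{radial}\\
-\partial_u\big[(1-u^2)\partial_uY\big]+\Big[\frac{m^2}{1-u^2}+a^2k^2u^2\Big]Y=\Lambda Y .
\label{angular}
\end{gather}
Here $u=\cos\theta$, $\alpha=\sqrt{\omega^2-\mu^2}$ and $k=i\alpha$. As in Ref.~\cite{CRC}, we
work on the sheet $\re\alpha>0$. For $\im\omega<0<\re\omega$ this means $0<\arg k<\pi/2$. The
single monodromy parameters of Eq.~\eqref{radial} are
\begin{equation}
\theta_\pm=\frac{i(2r_\pm\omega-am)}{b},\qquad
\theta_\star=\frac{2i(2\omega^2-\mu^2)}{\alpha}=4k-\frac{2\mu^2}{k}.
\end{equation}

We will only need $\gamma=ak$ large and within a bounded distance of the positive real axis.
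For real $\gamma$, Eq.~\eqref{angular} is the prolate spheroidal equation. Its eigenvalues are
simple and obey~\cite[\S30.9]{DLMF}
\begin{equation}
\Lambda_\ell=(2\ell-2m+1)\gamma+O(1),\qquad \ell=m,m+1,\dots \label{Lambda}
\end{equation}
The label $\ell$ will refer to the continuation of this eigenvalue from the nearby real axis.

Equation~\eqref{Lambda} persists under this continuation. Let $H$ be the angular operator at
a large real $\gamma_0$, and put $\gamma^2=\gamma_0^2(1+\beta)$. The perturbation is
$\beta\gamma_0^2u^2$, with $0\le\gamma_0^2u^2\le H$. On the circle
$|\lambda-\Lambda_\ell(\gamma_0)|=\gamma_0$, Eq.~\eqref{Lambda} shows that
$H^{1/2}(H-\lambda)^{-1}H^{1/2}$ is bounded uniformly in $\gamma_0$. The Neumann series for the
resolvent thus converges in a fixed disc around $\beta=0$, where $\Lambda_\ell$ is simple,
analytic and $O(\gamma_0)$~\cite{Kato}. Cauchy's estimate then gives
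$\Lambda_\ell(\gamma)-\Lambda_\ell(\gamma_0)=O(1)$ for $\gamma-\gamma_0=O(1)$.

The ingoing and outgoing solutions are fixed by
\begin{equation}
R_{\rm in}\sim(r-r_+)^{-\theta_+/2}\quad(r\to r_+),\qquad
f\sim e^{kr}r^{\theta_\star/2-1}\quad(r\to\infty,\ 0\le\arg r\le\pi).
\end{equation}
With the constant Wronskian $[u,v]=\Delta(uv'-u'v)$, the QNM frequencies are the zeros of
\begin{equation}
\cW(\omega)=[f,R_{\rm in}],\qquad \Lambda=\Lambda_\ell(\omega).
\end{equation}

We call $(a,\mu,\omega)$ an \emph{exceptional point} if
$\cW=\partial_\omega\cW=0$ and $\partial_\omega^2\cW\neq0$. At such a point the radial Green
function $R_{\rm in}(r_<)f(r_>)/\cW$ has a double pole, although there is only one mode
function. Differentiating $R_{\rm in}Ye^{im\phi-i\omega t}$ with respect to $\omega$ gives
the generalized mode, which behaves as $te^{-i\omega t}$. The rest of the paper proves the
following statement.

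\begin{theorem}
Fix integers $\ell\ge m\ge1$ and a nonempty open interval $J\subset(0,1)$. There are constants
$c,C>0$ such that, for all large $R$, the sector $(\ell,m)$ has at least $cR^2$ exceptional
points with $\re\alpha>0$ and
\begin{equation}
\frac aM\in J,\qquad 0<M\mu\le R,\qquad \frac ma<\re\omega<\frac CM,\qquad
\frac\mu C<-\im\omega<C\mu .
\end{equation}
Moreover, the strip $a/M\in J$ of the $(a/M,M\mu)$ plane contains closed curves, at arbitrarily
large $M\mu$, along which two QNM frequencies are interchanged. In particular, the spins of the
exceptional points of each such sector are dense in $[0,1]$.
\end{theorem}

\section{Monodromy properties and the quantization condition}
\label{sec:mono}

\subsection{Boundary conditions and monodromy}

We regard every solution of Eq.~\eqref{radial} as a single-valued function on the closed upper
half plane with $r_\pm$ removed. Assume that $\re\theta_\pm>0$ and $\theta_+\notin\mathbb Z$.
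The solutions that are recessive at $r_\pm$ and at $+\infty$ are
\begin{equation}
h_\pm\sim(r-r_\pm)^{\theta_\pm/2},\qquad g\sim e^{-kr}r^{-\theta_\star/2-1}.
\end{equation}
The expansion of $g$ is valid for $|\arg(kr)|<3\pi/2$~\cite[\S2.7]{DLMF}. Continuing $g$ from
$r>r_+$ through the \emph{lower} half plane defines two more solutions: $g_1$, by arriving on
$(-\infty,r_-)$, and $g_2$, by arriving on $(r_-,r_+)$. The local exponents at $r_+$, $r_-$ and
$\infty$ give
\begin{equation}
[g_2,h_+]=e^{i\pi\theta_+}[g,h_+],\qquad
[g_1,h_-]=e^{i\pi\theta_-}[g_2,h_-],\qquad
[f,g_1]=e^{i\pi\theta_\star}[f,g], \label{monod}
\end{equation}
where $[f,g]=-2k$. The last relation, and the expansion of $g$ in the basis
$\{R_{\rm in},h_+\}$, imply
\begin{equation}
g_1-e^{i\pi\theta_\star}g=\frac{[g_1,g]}{[f,g]}\,f,\qquad
g_2-e^{-i\pi\theta_+}g=2i\sin(\pi\theta_+)\frac{[g,h_+]}{[R_{\rm in},h_+]}\,R_{\rm in}.
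\label{fin}
\end{equation}
Hence $\cW$ is proportional to
$[g_1,g_2]-e^{-i\pi\theta_+}[g_1,g]-e^{i\pi\theta_\star}[g,g_2]$.

We now define
\begin{equation}
X=-e^{-i\pi\theta_\star}\frac{[g_1,h_-]}{[g,h_-]},\qquad
X_1=Xe^{i\pi(\theta_+-\theta_-+\theta_\star)},\qquad
X_2=X^{-1}e^{i\pi(\theta_++\theta_--\theta_\star)} .
\end{equation}
Any four solutions satisfy the Pl\"ucker identity
$[u_1,u_2][u_3,u_4]+[u_1,u_3][u_4,u_2]+[u_1,u_4][u_2,u_3]=0$. Applying it to $(g_1,g_2,g,h_-)$
and to $(g,g_2,h_-,h_+)$, and using Eq.~\eqref{monod}, we find
\begin{gather}
\cW\propto e^{i\pi\theta_\star}[g,g_2](1+X)+e^{-i\pi\theta_+}[g_1,g](1+X_1),\\
[g,g_2][h_-,h_+]=-[g,h_+][g_2,h_-](1+X_2).
\end{gather}
This gives two equivalent exact forms of the quantization condition, labelled by $\epsilon=0,1$:
\begin{equation}
\cW\propto1+X+Z_\epsilon\,\frac{1+X_1}{(1+X_2)^\epsilon}, \label{exact}
\end{equation}
where
\begin{equation}
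Z_0=e^{-i\pi(\theta_++\theta_\star)}\frac{[g_1,g]}{[g,g_2]},\qquad
Z_1=-e^{-i\pi(\theta_++\theta_\star)}\frac{[g_1,g][h_-,h_+]}{[g,h_+][g_2,h_-]} .
\end{equation}
The omitted factor is analytic and nonzero as long as $(1+X_2)^\epsilon$, $[g,h_+]$ and the
Wronskians in $X$ and $Z_\epsilon$ are nonzero. We will verify this where Eq.~\eqref{exact} is
used. Note that $X$ and $Z_\epsilon$ do not depend on the normalization of $g$ and $h_\pm$.

\subsection{Heavy fields and high overtones}

We introduce a large parameter $N$ and a ratio $0<\eta<1$ through
\begin{equation}
\omega=-iN\eta+z,\qquad \mu=N\sqrt{1-\eta^2}, \label{scaling}
\end{equation}
where $z$ ranges over an arbitrary fixed disc. Then $k=N+i\eta z+O(N^{-1})$, and
\begin{equation}
\theta_\pm=\frac{2r_\pm N\eta+i(2r_\pm z-am)}{b},\qquad
\theta_\star=2N(1+\eta^2)+2ijz+O(N^{-1}),\qquad j=\eta(3-\eta^2). \label{thetas}
\end{equation}
Observe that $2\eta\le j\le2$. By Eq.~\eqref{Lambda}, the coefficients of the quartic $Q$ obey
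$Q=N^2p+Np_1+O(1)$, with
\begin{align}
p&=\eta^2rw+(1-\eta^2)r^2\Delta=r^2\Delta+2\eta^2r(r^2+a^2), \label{p}\\
p_1&=2i\eta r(zw-2am)+(2\ell-2m+1)a\Delta .
\end{align}

The polynomial $p$ vanishes at $r=0$ and at exactly one negative point $r=-x$, determined by
\begin{equation}
x^3+2(1-\eta^2)x^2+a^2x=2a^2\eta^2 . \label{x}
\end{equation}
We call the interval $(-x,0)$, on which $p<0$, the \emph{well}. The other two zeros have
positive sum and product $2a^2\eta^2/x$. They solve
\begin{equation}
F(r)=2\eta^2,\qquad F(r)=-\frac{r\Delta}{r^2+a^2} .
\end{equation}
For $r>0$, the function $F$ is positive only on $(r_-,r_+)$. It takes each positive value at
most twice there, counting multiplicity, so it has a single nondegenerate maximum
$F(r_c)=2\eta_c^2$. The function $\eta_c(a)$ is analytic, and $\eta_c<1$ because $w$ has only
one real zero. There are two cases.
\begin{itemize}
\item \emph{Real case}, $\eta<\eta_c$. The zeros satisfy $r_-<r_1<r_2<r_+$. We set $r_t=r_1$
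and $\epsilon=0$.
\item \emph{Complex case}, $\eta>\eta_c$. The zeros are $r_t$ and $\bar r_t$, with $r_t$ in
the first quadrant. We set $\epsilon=1$.
\end{itemize}

Three functions of $(\eta,a)$ govern the spectrum:
\begin{equation}
\cS=\int_{-x}^0\frac{\sqrt{|p|}}{\Delta}\,dr,\qquad
\cT=2\,\re\!\int_0^{r_t}\frac{\sqrt p}{\Delta}\,dr,\qquad
\cE=\begin{cases}2\pi(r_+\eta/b+1+\eta^2),&\epsilon=0,\\[2pt]
\pi(2\eta+3+3\eta^2),&\epsilon=1.\end{cases} \label{STE}
\end{equation}
In the \emph{tunnelling exponent} $\cT$, the path lies in the upper half plane and
$\sqrt p>0$ on $(0,r_-)$.

Let $S=\int\sqrt{-Q}\,dr/\Delta$ be the exact action of the well, defined as half of a contour
integral around it. Expanding in $N$ gives
\begin{equation}
S=N\cS+is(z-z_0)+O(N^{-1}),\qquad
s=\eta\int_{-x}^0\frac{|r|\,w\,dr}{\Delta\sqrt{|p|}},\qquad
\re z_0=\frac{2am\eta}{s}\int_{-x}^0\frac{|r|\,dr}{\Delta\sqrt{|p|}}, \label{Sexp}
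\end{equation}
where $z_0$ is a continuous function of $(\eta,a)$. We will need the bounds
\begin{equation}
\re z_0>\frac ma,\qquad 0<s<\pi\min(\eta,a),\qquad \cS\le\eta s,\qquad
\eta\,\partial_\eta\cS>\cS . \label{bounds}
\end{equation}
To prove them, note that the first form of Eq.~\eqref{p} gives $0<|p|\le\eta^2|r|w$ in the
well. Thus $0<w<2a^2$ there, and the first and third bounds follow. The second form gives
$\eta\,\partial_\eta|p|>2|p|$, which proves the fourth. Finally, with $r=-v$ we have
$|p|\ge v(x-v)\,2a^2\eta^2/x$ and $vw/\Delta<\min(2v,a^2)$. Therefore
\[
s<\frac{\sqrt x}{\sqrt2\,a}\int_0^x\frac{\min(2v,a^2)\,dv}{\sqrt{v(x-v)}}
\le\frac{\pi\sqrt x}{\sqrt2\,a}\min(x,a^2),
\]
and the second bound follows from $x^3<2a^2\eta^2$, a consequence of Eq.~\eqref{x}.

\subsection{WKB evaluation of the Wronskians}

In this subsection $(\eta,a)$ ranges over a compact set contained in one of the two cases. The
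symbol $\simeq$ denotes equality up to a factor $1+O(N^{-1})$, uniformly in $\eta$, $a$ and $z$.

We use the Liouville--Green theorem~\cite[Ch.~6, Theorem~11.1]{Olver} in the variable
$\int dr/\Delta$. Consider a path that avoids the zeros of $Q$ and ends at a singular point.
Let $\xi=\int\sqrt Q\,dr/\Delta$, and suppose that $\re\xi$ increases monotonically to
$+\infty$ toward that end. Then the solution recessive there is proportional to
$Q^{-1/4}e^{-\xi}$ along the path. The approximation can be differentiated, and its relative
error is $O(\mathcal V)$ when
\[
\mathcal V=\int\big|Q^{-1/4}\,\partial_r(\Delta\,\partial_rQ^{-1/4})\,dr\big|
\]
is small. This integral converges at $r_\pm$ and at infinity, and it is $O(N^{-1})$ on paths
that stay away from the zeros of $p$. On such paths $\sqrt Q\simeq N\sqrt p$. It is therefore
enough to check strict monotonicity for $\xi_0=\int\sqrt p\,dr/\Delta$.

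\emph{Paths.} Real intervals on which $p>0$ are admissible. For the paths leading to $+\infty$
we take the branch $\xi_0'=1+(1+\eta^2)/r+O(r^{-2})$. A horizontal half line at a large height
is then admissible. We reach it in two ways.

The first way is along the imaginary axis $r=iy$, $y>0$. Put $\kappa=y-a^2/y$, so that
$\Delta=r(i\kappa-2)$ and
\[
(i\kappa-2)^2\,p/\Delta^2=-y\kappa+2i(\eta^2\kappa-y).
\]
Suppose that $p/\Delta^2=q\ge0$ at some point. Then $y=\kappa(\eta^2+2q)$ and
$q(\kappa^2-4)=y\kappa$. These relations force $\kappa>2$ and, since $y>\kappa$, also $q>1$.
Hence $a^2/y=y-\kappa>\kappa>2$, which contradicts $y>2$. So $\xi_0'$ is never real on this
half axis. Its imaginary part is negative for large $y$, hence for all $y$, and $\re\xi_0$
increases upward.

Near the origin this branch behaves as $\xi_0'\sim-C\sqrt r$ with $C>0$. For small $\rho>0$,
$\re\xi_0$ thus increases along the straight segments from $\rho$ to $2i\rho$ and from $-\rho$
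to $2i\rho$. We obtain admissible paths from $\pm\rho$ to $+\infty$. Continuing $\arg p$ along
them from the value $0$ at $+\infty$ gives $2\pi$ at $\rho$ and $3\pi$ at $-\rho$.

The second way is needed only in the real case. The ordering $-x<0<r_-<r_1<r_2<r_+$ implies
that
\[
\arg\xi_0'=\tfrac12\big[\arg(r+x)+\arg r\big]-\arg(r-r_-)
+\tfrac12\big[\arg(r-r_1)+\arg(r-r_2)\big]-\arg(r-r_+)
\]
lies in $(-\pi,0)$ in the upper half plane and on $(r_1,r_2)$. The vertical line starting at
$r_c\in(r_1,r_2)$ is therefore admissible, and $\arg p=\pi$ at its foot.

The mirror images of all these paths are admissible too. We write $\xi^\up$ and $\xi^\dn$ for
the continuations of one primitive $\xi$ along the upper and lower paths, and we normalize
$g\simeq Q^{-1/4}e^{-\xi}$ near $+\infty$.

\emph{Wronskians.} At $r=\rho$, with principal roots of $Q$, we have
$g\simeq-iQ^{-1/4}e^{-\xi^\up}$ and $g_1\simeq iQ^{-1/4}e^{-\xi^\dn}$. Also
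$h_-\simeq Q^{-1/4}e^{-\chi}$ on $[\rho,r_-)$, where $\chi'=Q^{1/2}/\Delta$. Evaluating
Wronskians at $\rho$ and at $-\rho$ gives
\begin{equation}
[g,h_-]\simeq2ie^{-(\xi^\up+\chi)(\rho)},\qquad
[g_1,h_-]\simeq-2ie^{-(\xi^\dn+\chi)(\rho)},\qquad
[g_1,g]\simeq2ie^{-(\xi^\up+\xi^\dn)(-\rho)} . \label{W1}
\end{equation}
The difference $(\xi^\up-\xi^\dn)(\rho)$ is the integral around a large circle minus the
integral around the well. It equals $i\pi\theta_\star-2iS$, so that
\begin{equation}
X\simeq e^{-2iS}. \label{X}
\end{equation}
The interval $(r_+,\infty)$ gives $[g,h_+]\simeq2$, with $h_+\simeq Q^{-1/4}e^{\xi}$. In the
real case, evaluation at $r_c$ gives $[g,g_2]\simeq2ie^{-(\xi^\up+\xi^\dn)(r_c)}$.

In the complex case $p>0$ on $(0,\infty)$. Let $\chi^\up$ and $\chi^\dn$ continue $\xi$ along
the real axis, passing just above or just below both poles, and choose $\chi=\chi^\up$. The
interval $(r_-,r_+)$ then gives $[h_-,h_+]\simeq2$. The residues give
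$(\chi^\up-\chi^\dn)(\rho)=i\pi(\theta_+-\theta_-)$, and $[g_2,h_-]$ follows from
Eqs.~\eqref{monod} and \eqref{W1}.

In both cases all the required Wronskians are nonzero, and we obtain
\begin{equation}
Z_\epsilon\simeq e^{-T-iE+i\epsilon S},
\end{equation}
where
\begin{align*}
\epsilon=0:\quad&E=\pi(\theta_++\theta_\star),&
T&=(\xi^\up+\xi^\dn)(-\rho)-(\xi^\up+\xi^\dn)(r_c),\\
\epsilon=1:\quad&E=\tfrac\pi2(\theta_+-\theta_-+3\theta_\star),&
T&=(\xi^\up+\xi^\dn)(-\rho)-\tfrac12(\xi^\up+\xi^\dn+\chi^\up+\chi^\dn)(\rho).
\end{align*}

The leading term of $T$ is $N\cT$. In the real case this holds because $\re\xi_0$ is constant
on the well and on $(r_1,r_2)$. In the complex case we also use that $\xi^\up$ and $\chi^\up$
pass on opposite sides of $r_t$, so that their sum at $\rho$ has leading term $2N\xi_0(r_t)$.
Furthermore, $T$ is a combination of integrals over compact paths which is symmetric under
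complex conjugation. Since $\partial_zp_1$ is $i$ times a real polynomial, we have
$T=N\cT+i\tau z+T_0+O(N^{-1})$ with $\tau$ real. Together with Eqs.~\eqref{thetas} and
\eqref{Sexp}, this yields
\begin{equation}
Z_\epsilon\simeq\exp\big[-N\cT-iN(\cE-\epsilon\cS)+B_0z+B_1\big],\qquad
\re B_0=\begin{cases}2\pi(r_+/b+j),&\epsilon=0,\\ \pi(2+3j)-s,&\epsilon=1,\end{cases}
\label{Z}
\end{equation}
where $B_0$ and $B_1$ are continuous functions of $(\eta,a)$.

Equations~\eqref{exact}, \eqref{X} and \eqref{Z} suggest where to look for EPs. For $\cT>0$ the
factor $Z_\epsilon$ is exponentially small, and the condition $X=-1$ quantizes the well. For
$\cT<0$ it is exponentially large, and the condition becomes $X_1=-1$, which is the massive
counterpart of the Bohr--Sommerfeld rule of Ref.~\cite{KH}. The degeneracies will appear at the
transition.

\section{The tunnelling exponent across the parameter space}
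\label{sec:tunnel}

The function $\cT$ is analytic in each of the two cases, up to and including $\eta=1$. Near the
curve $\eta=\eta_c(a)$, write $p=(v^2-\delta)\,r(r+x)$, where $v$ is the displacement from the
midpoint of the two merging zeros. The midpoint and $\delta$ are analytic in $(\eta,a)$, and
$\delta$ vanishes exactly on the curve. The factor $\sqrt{r(r+x)}/\Delta$ is analytic and
nonzero near $v=0$. Expanding it in powers of $v$ and integrating against
$\sqrt{v^2-\delta}$ gives
\begin{equation}
\cT=A_1+A_2\,\delta\log|\delta|, \label{log}
\end{equation}
with $A_1$ and $A_2$ analytic. On the curve, $|A_2|$ is half the modulus of that factor, so
$A_2\ne0$. In particular, $\cT$ is continuous across the curve, and $\cT(\eta_c(a),a)$ is
analytic in $a$.

\subsection{Change of sign}

\begin{lemma}\label{lem:sign}
(i) For each $a$, $\cT>0$ when $\eta$ is small.
(ii) If $b\ge0.7$, then $\cT(\eta_c,a)<0$.
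(iii) For each $a$, $\cT(1,a)<0$.
\end{lemma}

\begin{proof}
For $\eta\le\eta_c$ we have the principal value integral
\[
\cT=2\,\mathrm{PV}\!\int_0^{r_1}\frac{G(r)\,dr}{r_--r},\qquad G=\frac{\sqrt p}{r_+-r}.
\]

(i) As $\eta\to0$, $r_1$ decreases to $r_-$ and $(G^2)'(r_-)\to-r_-^2/(2b)<0$. So $G$ is
decreasing on the interval $[2r_--r_1,r_1]$, which is symmetric about the pole and therefore
contributes positively. The rest of the integrand is positive.

(ii) Here $r_-\le0.3$ and $r_1=r_c$. From $F'=4a^2r/(r^2+a^2)^2-1$ and $a^2=r_-r_+$ we get
\[
F'(3r_-)=\frac{12r_+}{(2+8r_-)^2}-1\ge\frac{20.4}{19.36}-1>0 .
\]
Hence $D=r_c-r_->2r_-$. The function $G$ is $(r_c-r)\sqrt r$ times an increasing positive
function. For $0<v<r_-$,
\[
\Big(\frac{D+v}{D-v}\Big)^2<\Big(\frac{2r_-+v}{2r_--v}\Big)^2<\frac{r_-+v}{r_--v},
\]
which implies $G(r_-+v)>G(r_--v)$. The interval $[0,2r_-]$ thus contributes negatively, and the
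rest of the integrand is negative.

(iii) Now $p=rw$. We have $x^3+a^2x=2a^2$, so $x<1$. Also $\re r_t=x/2$ and
$|r_t|^2=x^2+a^2$. The angle $\vartheta=\arg r_t$ obeys $\cos^2\vartheta=(2-x)/8$, whence
$60^\circ<\vartheta<70^\circ$. On the segment $r=vr_t$, $0<v<1$, the form $\sqrt p\,dr/\Delta$
has argument
\[
\Theta=\tfrac32\vartheta+\tfrac12\arg(x+r)-\tfrac12\beta_0+\beta_-+\beta_+,\qquad
\beta_0=-\arg(1-ve^{2i\vartheta}),\quad \beta_\pm=-\arg(r_\pm-r).
\]
Here $\beta_0\in(0,90^\circ)$ and $\beta_\pm\in(0,180^\circ)$. We have
$\tan\beta_0\le v\sin2\vartheta\le v\sin\vartheta$. Since $|r_t|>r_-$, either
$\beta_-\ge90^\circ$ or $\tan\beta_-\ge v\sin\vartheta$. Thus $\beta_-\ge\beta_0$, and
$\Theta>\frac32\vartheta>90^\circ$.

For the upper bound, $w(r_t)=0$ gives $\Delta(r_t)=4a^2/r_t^2$. The sum $\beta_-+\beta_+$
increases with $v$, so it is at most $2\vartheta$. Moreover
$\tan\arg(x+r_t)=\frac13\tan\vartheta<1$, so $\arg(x+r)<45^\circ$. Hence
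$\Theta<\frac72\cdot70^\circ+22.5^\circ<270^\circ$. The integrand has negative real part along
the whole segment.
\end{proof}

\subsection{Curves of fixed phase ratio}

In each of the two cases, define $\sigma=\cS/\cE$ with the corresponding formula for $\cE$.
This function is analytic for all $0<\eta\le1$. Equation~\eqref{STE} gives
$\eta\,\partial_\eta\cE\le\cE$, so $\partial_\eta\sigma>0$ by Eq.~\eqref{bounds}. We may
therefore use $(\sigma,a)$ as coordinates. We need $\cT$ to change sign while $\sigma$ is held
fixed.

\begin{lemma}\label{lem:level}
In either case, $\cT$ does not vanish identically on any arc of a curve $\sigma=\sigma_0$.
\end{lemma}

\begin{proof}
Suppose that it does. The curve is an analytic graph $\eta(a)$. Follow it toward smaller $a$ for
as long as it stays in the same case. By analyticity, $\cT=0$ all along it. The curve cannot
approach $a=0$ or $\eta=0$, because $\cE\ge2\pi$ and $\cS<\pi\eta a$. It cannot reach $\eta=1$,
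by Lemma~\ref{lem:sign}(iii). So it reaches $\eta=\eta_c$ at some $a_*>0$, where the graph is
still analytic. Along the graph, $\delta$ is an analytic function of $a$ with an isolated zero
at $a_*$. Equation~\eqref{log} then says that $\log|\delta|$ agrees for $a>a_*$ with a function
meromorphic at $a_*$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:rect}
For each nonempty open interval $J\subset(0,1)$, there is a rectangle
$K=[\sigma_1,\sigma_2]\times[a_1,a_2]$, with $[a_1,a_2]\subset J$, such that $\cT$ is positive on
one of the sides $a=a_1$, $a=a_2$ and negative on the other. It lies either in the real case, or
in the complex case with $b<0.7$.
\end{lemma}

\begin{proof}
The analytic function $\cT(\eta_c(a),a)$ is not identically zero, by Lemma~\ref{lem:sign}(ii).
Shrink $J$ so that it has a fixed sign. If the sign is negative, let
$U=\{a\in J,\ 0<\eta<\eta_c\}$. If it is positive, then $b<0.7$ on $J$, and we let
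$U=\{a\in J,\ \eta_c<\eta<1\}$. By Lemma~\ref{lem:sign}, $\cT$ takes both signs on $U$.

Since $U$ is connected and the zero set of $\cT$ has empty interior, some point is a limit of
both $\{\cT>0\}$ and $\{\cT<0\}$. Take an open coordinate rectangle in $U$ around it. Suppose
that $\cT$ changes sign on no segment of constant $\sigma$ in this rectangle. The values of
$\sigma$ whose segments meet $\{\cT>0\}$, and those whose segments meet $\{\cT<0\}$, then form
two disjoint nonempty open sets. Some $\sigma$ belongs to neither, which contradicts
Lemma~\ref{lem:level}. So $\cT$ changes sign on some segment, and a thin rectangle around it has
the stated properties.
\end{proof}

\section{Exceptional points and hysteresis}
\label{sec:ep}

Fix the rectangle $K$ of Lemma~\ref{lem:rect}. For a large integer $n$, we tie the scale $N$ to
the point of $K$ by
\begin{equation}
N\cS=\pi\big(n+\tfrac12\big). \label{N}
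\end{equation}
The mass $\mu=\pi(n+\frac12)\sqrt{1-\eta^2}/\cS$ is strictly decreasing in $\eta$. Hence $K$ is
mapped homeomorphically onto a region of the physical $(a,\mu)$ plane. Away from $X=-1$,
Eq.~\eqref{exact} says that the QNMs solve $e^{\Psi}=1$, with
\begin{equation}
\Psi=\log Z_\epsilon+\log(1+X_1)-\epsilon\log(1+X_2)-\log(-1-X). \label{Psi}
\end{equation}
We take $\log Z_\epsilon$ from Eq.~\eqref{Z}, and we use principal values for the other
logarithms. We will first find a nondegenerate critical point of $\Psi$ for every point of $K$.
We then adjust the parameters so that the critical value lies in $2\pi i\mathbb Z$.

\subsection{The critical point}

Put $\zeta=2s(z-z_0)$. Equations~\eqref{thetas}, \eqref{Sexp}, \eqref{X} and \eqref{N} give
\begin{equation}
X\simeq-e^{\zeta},\qquad
X_1\simeq e^{i\varphi_1+\zeta-2\pi(2+j)z},\qquad
X_2\simeq e^{i\varphi_2-\zeta-2\pi[(2/b-j)z-am/b]}, \label{model}
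\end{equation}
where $\varphi_1$ and $\varphi_2$ are real and independent of $z$. For the moment, drop the
factors $1+O(N^{-1})$ in Eqs.~\eqref{Z} and \eqref{model}, and allow arbitrary phases
$\varphi_1,\varphi_2$. In this model,
\begin{gather}
\partial_z\Psi=B-\frac{2s}{e^\zeta-1},\\
B=B_0-2s-\big[2\pi(2+j)-2s\big]\frac{X_1}{1+X_1}
+\epsilon\big[2\pi(2/b-j)+2s\big]\frac{X_2}{1+X_2}.
\end{gather}

We claim that $B$ is uniformly bounded and that $\re B>\pi$ on the half plane $\re\zeta\ge0$.
On this half plane $\re z\ge\re z_0>m/a>1$. Recall also that $s<\pi\eta\le\pi j/2$. It follows
that $|X_1|\le e^{-4\pi}$, and the $X_1$ term of $B$ has modulus below $10^{-3}$. In the real
case $r_+/b>2$, and Eq.~\eqref{Z} gives $\re B>4\pi-10^{-3}$.

In the complex case, put $d=b+1/b-j>0$. Using $2-a^2=1+b^2$, we find
$|X_2|\le e^{-2\pi md/a}\le e^{-2\pi d/a}$. Since $b<0.7$,
\[
\frac da\ge\frac{(1-b)^2}{b\sqrt{1-b^2}}>0.18,\qquad\text{so that}\qquad
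e^{2\pi d/a}-1\ge\max(2,\,2\pi d).
\]
The coefficient of the $X_2$ term is at most $\pi(4/b-j)\le\pi(4d+3j)$. That term therefore has
modulus at most $2+3\pi j/2$, and
\[
\re B\ge\pi(2+3j)-3s-10^{-3}-2-\tfrac32\pi j\ge2\pi-2-10^{-3}>\pi .
\]
This proves the claim.

The critical points in the half plane are the solutions of
\begin{equation}
\zeta=\log\Big(1+\frac{2s}{B(\zeta)}\Big). \label{fixed}
\end{equation}
By the claim, the right-hand side maps $\re\zeta>0$ holomorphically into a compact subset of
itself, which can be chosen independently of the parameters. By the Schwarz--Pick lemma, such a
map has exactly one fixed point, and its derivative there has modulus less than one. The model
function $\partial_z\Psi$ thus has a unique zero in the half plane. This zero is simple and
depends continuously on the point of $K$ and on $\varphi_1,\varphi_2$. At the zero,
$-1-X=2s/B$ has positive real part, so the logarithms in Eq.~\eqref{Psi} are analytic nearby.

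The parameters of the model form a compact set. We can therefore surround the zero by a disc of
uniform radius, on which the true $\Psi$ and its derivatives differ from those of the model by
$O(N^{-1})$. By Rouch\'e's theorem, for large $n$ the true $\partial_z\Psi$ has exactly one zero
$z_c$ in this disc. It depends analytically on the point of $K$, and
\begin{equation}
|z_c|\le C,\qquad \re z_c>\frac ma,\qquad \partial_z^2\Psi(z_c)\ne0 . \label{zc}
\end{equation}
Near $z_c$ we have $\im\theta_+>0$ and $\re\theta_\pm>0$, and neither $1+X$ nor
$(1+X_2)^\epsilon$ vanishes. All the conditions for Eq.~\eqref{exact} are met, and $\cW$ equals
$1-e^\Psi$ times a nonvanishing analytic function.

\subsection{Existence and counting}

The last three terms of Eq.~\eqref{Psi} are bounded at $z_c$. For an integer $n'$,
Eqs.~\eqref{Z} and \eqref{N} therefore give, uniformly on $K$,
\begin{equation}
V\equiv\Psi(z_c)+2\pi in'
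=-\pi\big(n+\tfrac12\big)\Big[\frac{\cT}{\cS}
+i\Big(\frac1\sigma-\epsilon-\frac{2n'}{n+\frac12}\Big)\Big]+O(1). \label{V}
\end{equation}
Choose $n'$ so that $\epsilon+2n'/(n+\frac12)$ lies in the middle third of the interval
$(1/\sigma_2,1/\sigma_1)$. For large $n$, $\re V$ has opposite signs on the sides $a=a_1$ and
$a=a_2$, by Lemma~\ref{lem:rect}. Likewise, $\im V$ has opposite signs on the sides
$\sigma=\sigma_1$ and $\sigma=\sigma_2$. Hence $V$ has winding number $\pm1$ on $\partial K$, and
it vanishes at some interior point.

At that point $1-e^\Psi$ has a zero of order exactly two at $z_c$. So $\omega=-iN\eta+z_c$ is an
EP. Equations~\eqref{scaling} and \eqref{zc} give the bounds on $\omega$ in the theorem, and
$\re\alpha=\eta\,\re z_c+O(N^{-1})>0$.

For each large $n$ there are at least $c_1n$ admissible integers $n'$, and the masses obtained are
comparable to $n$. There are thus at least $c_2R^2$ pairs $(n,n')$ that give $\mu\le R$. A given
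triple $(a,\mu,\omega)$ fixes $N\eta=-\im\omega+O(1)$. It therefore fixes $N\cS$ and $N\cE$, and
hence $n$ and $n'$, up to bounded amounts. Only boundedly many pairs can give the same EP, which
proves the lower bound $cR^2$.

\subsection{Hysteresis}

The function $\partial_z^2\Psi(z_c)$ does not vanish on the simply connected set $K$, so it has a
continuous square root there. Near $z_c$ we can thus write
\[
\Psi(z)+2\pi in'=V-\upsilon(z)^2,
\]
where $\upsilon$ is a local coordinate that vanishes at $z_c$ and depends continuously on the point
of $K$. Wherever $|V|$ is small and nonzero, there are exactly two QNMs close to $z_c$, given by
$\upsilon=\pm\sqrt V$.

By Sard's theorem, choose a small $\varepsilon>0$ that is a regular value of $|V|$ and is less than
the minimum of $|V|$ on $\partial K$. The set $|V|=\varepsilon$ is a finite union of smooth closed
curves. Orient them as the boundary of $\{|V|\le\varepsilon\}$. The winding numbers of $V$ along
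these curves then add up to the winding number on $\partial K$, which is $\pm1$. At least one curve
has odd winding number. It encloses an EP, and $\sqrt V$ changes sign after one circuit around it.
The two QNM frequencies are interchanged, and the proof of the theorem is complete.

\section{Discussion}
\label{sec:disc}

We have proved that, in every sector $\ell\ge m\ge1$, the EPs of massive scalar perturbations have
spins that are dense in the whole Kerr range. Their number in any interval of spins grows at least
quadratically with the largest field mass allowed. The degeneracies and the hysteresis discovered
in Refs.~\cite{CRC,CRCletter} therefore do not require a nearly extremal horizon, and they occur
arbitrarily close to the Schwarzschild spin.

The proof also locates the new points. By Eq.~\eqref{V}, they satisfy
\begin{equation}
\cT(\eta,a)=O(\mu^{-1}),\qquad \eta=\frac{|\im\omega|}{\sqrt{\mu^2+|\im\omega|^2}} .
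\end{equation}
They thus gather along the zero set of a single elliptic integral, which is the same for all $\ell$
and $m$. Because the damping rate is comparable to the mass, they are not visible in the limit of
high damping at fixed mass, where the mass drops out~\cite{KZ}.

The result has definite limits. It concerns heavy fields and high overtones, and we have not
estimated the smallest mass at which the construction applies for a given interval. It neither
certifies the low-lying points of Refs.~\cite{CRC,CRCcascade} nor says that the fundamental mode is
degenerate at moderate spin. Density also does not mean that every spin is exceptional. Negative $m$
is covered only through the mirror modes $(\omega,m)\to(-\bar\omega,-m)$. For $m=0$, the bounds on
$X_1$ and $X_2$ used in Sec.~\ref{sec:ep} fail, and we leave that sector open.

\end{document}
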